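# Equivariant blowups at and beyond bounded parabolic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Souza characterized the equivariant blowups of bounded parabolic points by two conditions. We show that one condition suffices, for every group action on a compact Hausdorff space. We also prove his convergence theorem for blowups with no finite generation, metrizability or geometric hypothesis. We then remove the restriction to bounded parabolic points: for a minimal convergence action on a metrizable compactum, we determine exactly which points can be blown up. In particular, every non-conical point with trivial stabilizer can be blown up to any prescribed metrizable continuum.

## 1. Introduction

Groups are discrete, a compactum is a compact Hausdorff space, and $G$ acts on a compactum $Z$ with at least three points. An *extension* is a continuous equivariant surjection $\pi:X\to Z$ from a $G$-compactum. It is *ramified* over $z$ if $\pi^{-1}(z)$ has more than one point.

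A point $p$ is *bounded parabolic* if its stabilizer $G_p$ acts properly discontinuously and cocompactly on $Z\setminus\{p\}$. Let $P$ be the set of these points. A *parabolic blowup* replaces each $p\in P$ by the remainder $C_p$ of a perspective space $G_p\sqcup C_p$; see §2. Convergence actions are recalled in §3.

### Previous results

The main theorem of de Souza [S2, Theorem 2.25] says that an extension unramified outside $P$ is a parabolic blowup if and only if both of the following hold.

1. It is *null* ("topologically quasiconvex"): for each entourage $u$ of $X$, all but finitely many fibres are $u$-small.
2. For each $p\in P$, compact $K\subset X\setminus\pi^{-1}(p)$ and entourage $u$, the set $hK$ is $u$-small for all but finitely many $h\in G_p$.

He proves two further results when $G$ is finitely generated and $Z$ is the remainder of a metrizable *geometric* compactification, meaning one in which distant Cayley geodesics are small. In that case (1) can be dropped [S2, Theorem 3.11], and blowing up by convergence actions gives a convergence action [S2, Theorem 3.9].

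For extensions between minimal convergence actions, conical points are never ramified, and the fibre over $p\in P$ is the limit set of $G_p$. See Gerasimov [G1] and Matsuda–Oguni–Yamagata [MOY, Lemma 2.3]. This gives a sufficient condition for a geometrically finite action to have no proper blowup [MOY, Proposition 2.6].

Points that are neither conical nor bounded parabolic are called *non-expansive*. C. Yang [Y] recently showed that they are the non-isolated points for the metric
$$\Delta(x,y)=\sup_{g\in G}d(gx,gy),$$
where $d$ is a compatible metric on $Z$. I know of no previous result deciding which of them can be blown up.

### New results

**Theorem A.** For any action of $G$ on $Z$, an extension unramified outside $P$ is a parabolic blowup if and only if it satisfies (2). Moreover, parabolic blowup is an equivalence of categories from families of perspective spaces $G_p\sqcup C_p$, one for each orbit in $P$, to such extensions with equivariant maps over $Z$.

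**Theorem B.** Let $G$ act on $Z$ as a convergence group, and let $X\to Z$ be an extension unramified outside $P$. The following are equivalent.

- (i) $G$ acts on $X$ as a convergence group.
- (ii) Each $G_p$, $p\in P$, acts on $X$ as a convergence group.
- (iii) $X$ is a parabolic blowup, and each $G_p$ acts on $G_p\sqcup C_p$ as a convergence group.

The new implication is (iii)⇒(i); for (ii)⇒(iii) compare [S2, Theorem 3.1].

Our principal result treats all points. For a non-expansive point $p$, define
$$E(p)=\{g\in G:\ g\text{ fixes pointwise some }\Delta\text{-neighbourhood of }p\text{ in }Gp\}.$$
This is a locally finite normal subgroup of $G_p$ (§4). It is therefore finite if, for example, $G$ is virtually torsion-free or hyperbolic.

**Theorem C.** Let $G$ act minimally as a convergence group on an infinite metrizable compactum $Z$, and let $p\in Z$. The following are equivalent.

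- (a) Some minimal convergence extension of $Z$ is ramified over $p$.
- (b) Some null, metrizable, minimal convergence extension is ramified exactly over $Gp$.
- (c) Either $p$ is bounded parabolic and $G_p$ has a metrizable convergence action with at least two limit points, or $p$ is non-expansive and $E(p)$ is finite.

In the second case of (c), let $(C,c_0)$ be any pointed metrizable continuum with more than one point. Then the fibre over $p$ in (b) can be chosen homeomorphic to
$$\{(c_i)\in C^{E(p)\backslash G_p}:\ c_i\ne c_0\text{ for at most one }i\}.$$
If $G_p$ is trivial, this fibre is $C$.

An action as in Theorem C is *geometrically finite* if it has no non-expansive points.

**Corollary D.** In the setting of Theorem C, suppose $G$ has no infinite locally finite subgroup.

1. Every minimal convergence extension of $Z$ is a parabolic blowup if and only if the action is geometrically finite.
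2. $Z$ has no proper minimal convergence extension if and only if the action is geometrically finite and no $G_p$, $p\in P$, has a metrizable convergence action with at least two limit points.
3. $G$ acts minimally as a convergence group on a metrizable compactum containing the Hilbert cube.
4. If $p$ is non-expansive, no single metrizable minimal convergence $G$-space maps equivariantly onto all the extensions in (b).

Parts 1 and 2 supply converses to [S2, Proposition 3.2] and [MOY, Proposition 2.6]. Both fail without the hypothesis on $G$ (§7).

For hyperbolic $G$, part 4 says that every geometrically infinite $Z$ can be blown up along one orbit so that the result admits no Cannon–Thurston map from $\partial G$. Particular actions without such maps were found in [BR, MO].

## 2. Proof of Theorem A

Let $H$ act properly discontinuously and cocompactly on a nonempty locally compact space $W$. Consider an $H$-compactum $W\sqcup C$ with $W$ open and $C\neq\emptyset$. It is *perspective* if, for every compact $K\subset W$ and entourage $u$, the set $hK$ is $u$-small for all but finitely many $h\in H$.

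The definition of a blowup rests on the main theorem of [S1]. It gives an isomorphism of categories between perspective spaces $H\sqcup C$ and perspective spaces $W\sqcup C$, preserving the $H$-space $C$. Morphisms are the continuous equivariant maps that preserve remainders and are the identity on $H$, respectively $W$.

Call a net in $H$ *wandering* if it eventually leaves every finite set. For $(h_i)$ wandering, $k_i$ in a compact subset of $W$, and $c\in C$, the two topologies are related by
$$h_ik_i\to c\iff h_i\to c.\tag{2.1}$$

Thus $G_p\sqcup C_p$ determines a perspective space $X_p=(Z\setminus\{p\})\sqcup C_p$, which maps to $Z$ by collapsing $C_p$ to $p$. Choose such a space for one point in each orbit in $P$, and transport it along the orbit. The *parabolic blowup* is the fibre product over $Z$ of all the $X_p$.

**Condition (2) implies (1).** Suppose that the points whose fibres are not $u$-small accumulate at $z$.

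If $z\notin P$, take a $u$-small open neighbourhood $U$ of its unique preimage. All fibres over the neighbourhood $Z\setminus\pi(X\setminus U)$ of $z$ lie in $U$, a contradiction.

If $z\in P$, choose a compact $K$ with $G_zK=Z\setminus\{z\}$. By (2), $h\pi^{-1}(K)$ is $u$-small for all $h$ outside a finite set $F\subset G_z$. So every fibre that is not $u$-small lies over $FK\cup\{z\}$. Since $FK$ is compact and misses $z$, this is again a contradiction.

**Such an extension is a blowup.** We follow [S2]. Let $X_p$ be obtained from $X$ by collapsing every fibre except $\pi^{-1}(p)$. By (1), any net of identified pairs converging off the diagonal eventually lies in finitely many fibres. So the relation is closed and $X_p$ is a compactum. It is perspective by (2) and uniform continuity. The natural map from $X$ to the fibre product of the $X_p$ is a continuous equivariant bijection, hence a homeomorphism.

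**A blowup satisfies (2).** Its uniformity is generated by the projections to the spaces $X_q$, so we check smallness of $hK$ in each of them. For $q=p$ this is perspectivity. For $q\ne p$, the sets $h\pi(K)$ converge to $p$ as $h$ leaves finite subsets of $G_p$, and $X_q\to Z$ is a homeomorphism over a neighbourhood of $p$.

**Morphisms.** For a blowup $X$, the projection $X\to X_p$ is the quotient map just described. So an equivariant map $X\to X'$ over $Z$ descends to $G_p$-maps $X_p\to X'_p$ over $Z$, and these determine it. Conversely, such maps for orbit representatives induce an equivariant map of fibre products. Together with [S1], this proves the equivalence of categories. ∎

Condition (2) cannot be replaced by (1). The extension $\mathbb Z\cup\{\infty_{\rm even},\infty_{\rm odd}\}\to\mathbb Z\cup\{\infty\}$ of $\mathbb Z$-spaces is null, but (2) fails for $K=\{0,1\}$.

## 3. Proof of Theorem B

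A wandering net $(g_i)$ *collapses* on $X$, with *repeller* $b$ and *attractor* $a$, if $g_i\to a$ locally uniformly on $X\setminus\{b\}$. Equivalently:

> whenever $(x_i,g_ix_i)\to(x,x')$ along a subnet, either $x=b$ or $x'=a$.

We call $a$ and $b$ the *poles*. The inverse net collapses with the poles exchanged. When $X$ has at least three points, as we assume whenever we speak of poles or limit points, the poles are unique and non-isolated. Extensions send collapsing nets to collapsing nets, and poles to poles.

An action is a *convergence action* if every wandering net has a collapsing subnet. The *limit set* of a subgroup is the set of poles of its collapsing nets. A point $p$ is *conical* if it is the repeller of a collapsing net for which $g_ip$ converges to a point other than the attractor. Hence, for every collapsing net,
$$p\text{ non-conical}\quad\Longrightarrow\quad g_ip\to a\ \text{ and }\ g_i^{-1}p\to b.\tag{3.1}$$

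The next lemma is due to Tukia [T2, Theorem 3A]. We include a proof for arbitrary compacta.

**Lemma 3.1.** In a convergence action, bounded parabolic points are not conical.

*Proof.* First, if a collapsing net $(t_i)$ has distinct poles, then eventually $t_i$ fixes no point of $P$. To see this, take disjoint compact neighbourhoods $U,V$ of the repeller and attractor, and a point $x$ outside both. Eventually $t_i(V\cup\{x\})\subset V$ and $t_i^{-1}U\subset U$, so $t_i$ has infinite order. If it fixed $q\in P$, whichever of $U,V$ misses $q$ would contradict proper discontinuity.

Now suppose $(g_i)$ has repeller $p\in P$ and attractor $a$, and $g_ip\to a'\ne a$. We may assume the net is universal. As $p$ is not isolated, $G_p$ is infinite.

For $h\in G_p$, put $t_i=g_ihg_i^{-1}$ and fix $w\ne p$. Then
$$(g_ip,t_ig_ip)\to(a',a'),\qquad (g_iw,t_ig_iw)\to(a,a).$$
A collapsing subnet of $(t_i)$ would thus have poles $a,a'$. This is impossible, because $t_i$ fixes $g_ip\in P$. So $t_i$ is eventually equal to an element $t(h)$, which fixes $a$, $a'$ and a point of $P$.

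The map $h\mapsto t(h)$ is injective, so there is a collapsing net among the $t(h)$. Its poles must be $a$ and $a'$, contradicting the first paragraph. ∎

**Lemma 3.2.** $G_p$ acts as a convergence group on $G_p\sqcup C_p$ if and only if it does so on $X_p$.

*Proof.* Let $W,W'$ be $G_p$ and $Z\setminus\{p\}$, in either order. Suppose $(h_i)$ collapses on $W\sqcup C_p$. Its repeller $b$ and attractor $a$ lie in $C_p$, by properness.

Let $(x_i,h_ix_i)\to(x,x')$ in $W'\sqcup C_p$ along a subnet. We must show $x=b$ or $x'=a$. This is clear if $x_i\in C_p$ frequently. Otherwise write $x_i=t_ik_i$, with $t_i\in G_p$ and $k_i$ in a compact subset of $W'$, and fix $w\in W$. Along a subnet, $t_iw\to b$ or $h_it_iw\to a$. Now apply (2.1). ∎

*Proof of Theorem B.* The implication (i)⇒(ii) is trivial.

Assume (ii). A wandering net in $G_p$ collapses on $Z$ with both poles $p$. So it has a subnet collapsing on $X$ with poles in $\pi^{-1}(p)$, and this subnet shrinks each compact subset of $X\setminus\pi^{-1}(p)$ to a point. This proves (2). Theorem A and Lemma 3.2, applied to the quotients $X_p$, give (iii).

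Assume (iii). Every wandering net in $G_p$ has a subnet collapsing on $X_p$ with poles in $C_p$. Since $X\to X_p$ is injective over $C_p$, this subnet collapses on $X$, with both poles over $p$.

Let $(g_i)$ collapse on $Z$ with repeller $b$ and attractor $a$. We pass to subnets freely.

*Step 1. If $a\in P$, then $g_i=h_ig_i'$, where $(h_i)$ is wandering in $G_a$, and $(g_i')$ is either constant or collapses on $Z$ with repeller $b$ and attractor $a'\ne a$.*

Fix $w\ne b$ and a compact $K$ with $G_aK=Z\setminus\{a\}$. By Lemma 3.1 and (3.1), $g_i^{-1}a\to b$, so eventually $g_iw\ne a$. Choose $h_i\in G_a$ with $g_iw\in h_iK$, and put $g_i'=h_i^{-1}g_i$. Since $g_iw\to a$, the net $(h_i)$ is wandering.

We may assume $(g_i')$ is constant or collapsing. In the second case, (3.1) shows that its repeller is
$$\lim (g_i')^{-1}a=\lim g_i^{-1}a=b.$$
Its attractor is therefore $\lim g_i'w\in K$.

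*Step 2. The net $(g_i)$ converges to a constant locally uniformly on $X\setminus\pi^{-1}(b)$.*

This is immediate if $a\notin P$, since then $\pi^{-1}(a)$ is a point. Otherwise use Step 1, with $(h_i)$ collapsing on $X$. If $g_i'$ is constant, $(g_i)$ collapses on $X$ with repeller over $b$. If not, $g_i'$ carries each compact subset of $X\setminus\pi^{-1}(b)$ towards $\pi^{-1}(a')$. On a neighbourhood of that fibre, $h_i$ converges uniformly to its attractor.

*Step 3. The net $(g_i)$ collapses on $X$.*

If $b\notin P$, this is Step 2. Otherwise apply Step 1 to the inverse net. We get $g_i=g_i''k_i$, where $(k_i)$ lies in $G_b$ and collapses on $X$ with both poles over $b$. If $g_i''$ is constant, we are done.

If not, the repeller of $(g_i'')$ on $Z$ differs from $b$. By Step 2, $g_i''$ converges uniformly to a constant near the attractor of $(k_i)$. Hence $g_i$ converges to that constant locally uniformly away from the repeller of $(k_i)$. ∎

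## 4. Which points cannot be blown up

From now on, the action on $Z$ is as in Theorem C, and sequences suffice. We use the following standard facts [T1, B].

- $G$ is countable, $Z$ is perfect and equals the limit set, and conical points exist.
- In a convergence action, the pointwise stabilizer of three points is finite.
- A subgroup with at least two limit points contains a loxodromic element. Such an element has infinite order, and the stabilizer of each of its fixed points is virtually cyclic.

The metric $\Delta$ of [Y] is $G$-invariant, and its uniformity does not depend on $d$. It is complete, because $\Delta\ge d$ and $\Delta$ is lower semicontinuous with respect to $d$.

For a non-conical point $p$ and $\varepsilon>0$, call the compact sets
$$N(k)=\{z:\ d(kz,kp)\ge\varepsilon\},\qquad k\in G,$$
the *$\varepsilon$-shadows*. Maximal shadows play the role of Gerasimov's horospheres [G1].

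**Lemma 4.1.** Every $\varepsilon$-shadow lies in a maximal one. If the $N(k_n)$ are maximal and $k_np$ converges, then $\Delta(k_np,k_mp)\le3\varepsilon$ for all large $n,m$.

*Proof.* An infinite chain $N(k_1)\subsetneq N(k_2)\subsetneq\cdots$ gives a collapsing subsequence of $(k_n)$. By (3.1), every point of $N(k_3)$ must be its repeller. But $N(k_3)$ has at least two points. This proves the first claim.

Let $k_np\to y$, and suppose $d(t_jk_{n_j}p,t_jk_{m_j}p)>3\varepsilon$ with $n_j,m_j\to\infty$. Then $(t_j)$ has no constant subsequence, so we may assume it collapses. Its repeller must be $y$. If $a$ is its attractor, we may assume by symmetry that $d(t_jk_{n_j}p,a)>3\varepsilon/2$.

Choose $w$ with $0<d(w,y)<\varepsilon/2$, and put $K=\{w\}\cup\{z:d(z,y)\ge\varepsilon/2\}$. Then $t_jK\to a$. For large $j$ and $k=k_{n_j}$,
$$N(k)\subset k^{-1}(K\setminus\{w\})\subsetneq k^{-1}K\subset N(t_jk),$$
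contradicting maximality. ∎

We include a short proof of Yang's characterization, since we reuse part of it.

**Lemma 4.2** ([Y]). Conical and bounded parabolic points are $\Delta$-isolated in $Z$. A non-expansive point is not $\Delta$-isolated in its orbit.

*Proof.* If $p$ is conical, there are $g_n$ and $a\neq a'$ with $g_np\to a'$ and $g_nz\to a$ for all $z\ne p$. So $\Delta(p,z)\ge d(a,a')$. If $G_pK=Z\setminus\{p\}$ with $K$ compact, then $\Delta(p,z)\ge d(p,K)$ for all $z\neq p$.

Fix a conical point $c$, and $\varepsilon_0>0$ with $\Delta(c,z)>\varepsilon_0$ for all $z\ne c$. By invariance of $\Delta$, for any non-conical $p$ and $\varepsilon\le\varepsilon_0$,
$$\text{the maximal $\varepsilon$-shadows cover the dense set }Gc.\tag{4.1}$$

Let $p$ be non-expansive. By (3.1), $G_p$ acts properly on $Z\setminus\{p\}$. Suppose only finitely many points $kp$ occur with $N(k)$ maximal. Since $N(kh)=h^{-1}N(k)$ for $h\in G_p$, we get $Gc\subset G_pK$ for some compact $K\subset Z\setminus\{p\}$. By properness, $G_pK$ is closed in $Z\setminus\{p\}$. It is also dense, so $p\in P$, a contradiction.

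Thus infinitely many points $kp$ occur. By Lemma 4.1, two of them are at $\Delta$-distance at most $3\varepsilon$. Translate one of them to $p$ and let $\varepsilon\to0$. ∎

For non-expansive $p$, every $\Delta$-ball about $p$ in $Gp$ is therefore infinite, and has finite pointwise stabilizer. So $E(p)$ is an increasing union of finite normal subgroups of $G_p$.

**Lemma 4.3.** If $p$ is non-expansive and $E(p)$ is finite, there are non-conical points $y\notin Gp$ with $G_y=E(p)$ and $\Delta(p,y)$ arbitrarily small.

*Proof.* Let $M$ be the $\Delta$-closure of $Gp$, with the metric $\Delta$. It is complete and has no isolated points, so it contains no conical point. The group $E(p)$ fixes every sufficiently small open ball of $M$ about $p$.

By Baire's theorem, such a ball contains a point $y\notin Gp$ lying on the boundary of none of the closed sets $\operatorname{Fix}(g)\cap M$. Then $E(p)\subset G_y$. Each finite subset of $G_y$ fixes a neighbourhood of $y$ in $M$, so it lies in $E(tp)=tE(p)t^{-1}$ for some $t$. Thus $|G_y|\le|E(p)|$. ∎

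### Proof of (a)⇒(c)

Let $\pi:X\to Z$ be as in (a). Choose a continuous $\psi:X\to[0,1]$ that is nonconstant on $\pi^{-1}(p)$. Replacing $X$ by its image under $x\mapsto(\pi x,(\psi(gx))_{g\in G})$, we may assume it is metrizable.

The point $p$ is not conical. Indeed, any sequence collapsing on $X$ sends some point of $\pi^{-1}(p)$ to its attractor, and so sends $p$ to its attractor in $Z$.

Let $\Lambda\subset\pi^{-1}(p)$ be the limit set of $G_p$ in $X$.

*Claim. If $\xi\in\pi^{-1}(p)\setminus\Lambda$ and $\varepsilon\le\varepsilon_0$, then $\xi$ is the repeller of a sequence $(k_n)$ for which the points $k_np$ are distinct and pairwise within $\Delta$-distance $3\varepsilon$.*

By minimality, choose $x_n\to\xi$ with $\pi x_n\in Gc$. By (4.1), $\pi x_n$ lies in a maximal shadow $N(k_n)$. Since $\pi x_n\to p$, the sequence $(k_n)$ has no constant subsequence. So we may assume it collapses on $X$, with attractor $\alpha$.

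By (3.1), $k_np\to\pi\alpha$, so $k_nx_n$ stays away from $\alpha$. Hence the repeller is $\xi$. As $\xi\notin\Lambda$, no subsequence lies in one coset $kG_p$. Pass to a subsequence with $k_np$ distinct and convergent, and apply Lemma 4.1. This proves the claim.

If $p\in P$, the claim and Lemma 4.2 give $\pi^{-1}(p)=\Lambda$. So $G_p$ has at least two limit points in $X$, as required.

It remains to exclude the case where $p$ is non-expansive and $E(p)$ is infinite. Let $\xi\in\pi^{-1}(p)\setminus\Lambda$ and $e\in E(p)$. Apply the claim with $\varepsilon$ so small that $e$ fixes the closed $3\varepsilon$-ball about $p$ in $Gp$. Each $k_nek_n^{-1}$ then fixes all the points $k_mp$, so these conjugates lie in a finite group. Along a subsequence, $k_ne=tk_n$ for a fixed $t$. Comparing repellers gives $e^{-1}\xi=\xi$.

So the infinite group $E(p)$ fixes $\xi$. This forces $\xi\in\Lambda$, a contradiction. Therefore $\pi^{-1}(p)=\Lambda$, and $G_p$ contains an element that is loxodromic on $X$.

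The infinite torsion group $E(p)$ has exactly one limit point in $X$, and by normality $G_p$ fixes that point. Hence $G_p$ is virtually cyclic. It then cannot contain the infinite torsion group $E(p)$. ∎

### Proof of (c)⇒(b) when $p\in P$

Let $\Lambda$, with $|\Lambda|\ge2$, be the limit set of a metrizable convergence action of $G_p$. Gerasimov's attractor sum [G2, Proposition 8.3.1] gives a compactification $G_p\sqcup\Lambda$, with $G_p$ dense, on which $G_p$ acts as a convergence group. It is perspective, because all poles lie in $\Lambda$.

Use it to blow up $Gp$, taking $X_q=Z$ for the other orbits in $P$. By §2 and Theorem B, the result $X$ is a null convergence extension, ramified exactly over $Gp$. Each $X_q$ is a compactum with a countable network, hence metrizable. As $Gp$ is countable, $X$ is metrizable.

The closure of $\pi^{-1}(Z\setminus Gp)$ maps onto every $X_q$, so it contains every fibre. Any nonempty closed invariant subset of $X$ maps onto $Z$, and so contains this dense set. Thus $X$ is minimal. ∎

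## 5. An inequality at non-conical points

The next lemma is an analogue, for arbitrary non-conical points, of Behrstock's inequality for subsurface projections [Be]. Given radii $r_0>r_1>\cdots\to0$, put
$$L(x,x')=\min\{n\ge0:\ d(x,x')\ge r_n\},\qquad L(x,x)=\infty.$$

**Lemma 5.1.** Let $S$ be a finite set of non-conical points. If each $r_{n+1}$ is sufficiently small in terms of $r_n$, the following hold for all $s,s'\in S$ and $g\in G$.

1. If $L(gx,gs)\le m$ and $L(gx',gs)\le m$, then $|L(x,s)-L(x',s)|\le m+1$.
2. If $gs\ne s'$ and $z\notin\{s,g^{-1}s'\}$, then
$$\min\bigl\{|L(z,s)-L(g^{-1}s',s)|,\ |L(gz,s')-L(gs,s')|\bigr\}\le4.$$

*Proof.* For each $r>0$ there is $\theta(r)>0$ with the following two properties.

- If $d(gx,gs)$, $d(gx',gs)$ and $d(x,s)$ are all at least $r$, then $d(x',s)\ge\theta(r)$.
- If $gs\ne s'$ and $d(z,s),d(gz,s')\ge r$, then $\max\{d(gs,s'),d(g^{-1}s',s)\}\ge\theta(r)$.

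Suppose the first fails along a sequence with $s$ fixed and $x_n'\to s$. Then $(g_n)$ has no constant subsequence, so we may assume it collapses. By (3.1), $g_nx_n$ and $g_nx_n'$ stay away from the attractor. So $x_n$ and $x_n'$ both tend to the repeller, contradicting $d(x_n,s)\ge r$.

Suppose the second fails along a sequence with $s,s'$ fixed. Then $g_ns\to s'$, $g_n^{-1}s'\to s$ and $g_ns\ne s'$. Again we may assume $(g_n)$ collapses. By (3.1), its repeller is $s$ and its attractor is $s'$. This contradicts the bounds on $z_n$ and $g_nz_n$.

Now require $r_{n+1}\le\min\{r_n/2,\theta(r_n)\}$. The first property gives
$$L(x',s)\le1+\max\{L(x,s),L(gx,gs),L(gx',gs)\},\tag{5.1}$$
which implies part 1. The triangle inequality gives
$$|L(x,s)-L(x',s)|\ge2\ \Longrightarrow\ L(x,x')\le1+\min\{L(x,s),L(x',s)\}.\tag{5.2}$$

For part 2, put
$$A=L(z,s),\quad B=L(g^{-1}s',s),\quad A'=L(gz,s'),\quad B'=L(gs,s'),$$
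and suppose $|A-B|\ge5$ and $|A'-B'|\ge5$. By (5.2), $L(gz,gs)\le B'+1$. Applying (5.1) to the pair $z,\ g^{-1}s'$ gives
$$\max\{A,B\}\le1+\max\{\min\{A,B\},\,B'+1\}.$$
Hence $\max\{A,B\}\le B'+2$. Symmetrically, $\max\{A',B'\}\le B+2$.

It follows that $|B-B'|\le2$, $A\le B+4$ and $A'\le B'+4$. Our supposition then forces $A\le B-5$ and $A'\le B'-5$. Thus
$$\max\{A,A'\}\le\min\{B,B'\}-3.$$
But the second property of $\theta$ gives $\min\{B,B'\}\le\max\{A,A'\}+1$, a contradiction. ∎

**Lemma 5.2.** Let $p,y$ be non-conical, with $y\notin Gp$ and $\Delta(p,y)\le\varepsilon/2$. Let $\delta>0$ and let $U$ be a neighbourhood of $y$. There is a continuous function $u:Z\to[0,1]$, depending only on $d(\cdot,y)$, supported in $U$ and with $\delta$-dense image, with the following property. Whenever $|u(z)-u(g^{-1}p)|>\delta$,

1. $d(gz,gp)\le\varepsilon$;
2. if $gy\ne y$, then also $|u(gz)-u(gp)|\le\delta$.

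*Proof.* Apply Lemma 5.1 to $S=\{p,y\}$. As $Z$ is perfect, we can choose every $r_n$ to be a value of $d(\cdot,y)$. Write $\ell=L(\cdot,y)$. For now assume $z\notin\{y,g^{-1}y,g^{-1}p\}$.

Choose $m$ with $r_m\le\varepsilon/4$. We first show
$$d(gz,gp)>\varepsilon\ \Longrightarrow\ |\ell(z)-\ell(g^{-1}p)|\le m+5.\tag{5.3}$$
We may assume the difference exceeds $4$. Then Lemma 5.1(2), with $(s,s')=(y,p)$, gives $|L(gz,p)-L(gy,p)|\le4$. Since $d(gz,gy)>\varepsilon/2$, one of $gz,gy$ is at distance at least $\varepsilon/4$ from $p$. Hence $L(p,gy)\le m+4$. Also $L(gz,gy)\le m$, so Lemma 5.1(1) gives (5.3).

Next we show
$$gy\ne y\ \Longrightarrow\ |\ell(g^{-1}y)-\ell(g^{-1}p)|\le\ell(p)+5.\tag{5.4}$$
Again assume the difference exceeds $4$. Apply Lemma 5.1(2) to $(s,s')=(y,p)$ at the point $g^{-1}y$, and to $(s,s')=(y,y)$ at the point $g^{-1}p$. This gives $L(p,gy)\le\ell(p)+4$ and $L(y,gy)\le\ell(p)+4$. Lemma 5.1(1) now gives (5.4).

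Finally, apply Lemma 5.1(2) to $(y,y)$ at $z$, and use (5.4) for $g$ and $g^{-1}$. We obtain
$$gy\ne y\ \Longrightarrow\ \min\{|\ell(z)-\ell(g^{-1}p)|,\ |\ell(gz)-\ell(gp)|\}\le\ell(p)+9.\tag{5.5}$$

For an integer $R\geq1$, choose a continuous nonincreasing $\varphi:[0,\infty)\to[0,1]$ with $\varphi(r_{R+j})=j/R$ for $0\le j\le R$. Put $u=\varphi(d(\cdot,y))$. It takes all the values $j/R$, vanishes outside the $r_R$-ball about $y$, and satisfies
$$|u(x)-u(x')|\le\frac{|\ell(x)-\ell(x')|+1}{R}\qquad(x,x'\ne y).$$
For large $R$, (5.3) and (5.5) give both conclusions for all $g$, apart from the excluded values of $z$. For fixed $g$, failure of either conclusion is an open condition on $z$. Since $Z$ is perfect, there are no exceptions. ∎

## 6. Blowing up a non-expansive point

We complete the proof of Theorem C. The implication (b)⇒(a) is trivial, so it remains to treat a non-expansive point $p$ with $E=E(p)$ finite. Put $H=G_p$.

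Embed $C$ in Hilbert space with $c_0=0$, and let $Q$ be its closed convex hull, which is compact. Since $C$ is a continuum, there are polygonal paths $\gamma_n:[0,1]\to Q$ starting at $0$ whose images lie within Hausdorff distance $1/n$ of $C$.

### Step 1. A function oscillating at $p$

Start with an $E$-invariant compatible metric $d_0$. We construct continuous $E$-invariant maps $f_n:Z\to Q$, supported in pairwise disjoint compact sets $U_n\subset Z\setminus\{p\}$ that converge to $p$. At each stage we define the $E$-invariant compatible metric
$$d_n(x,x')=\max\{d_{n-1}(x,x'),\ \|f_n(x)-f_n(x')\|\}.$$

At stage $n$, Lemma 4.3 provides a non-conical point $y_n\notin Gp$, outside the earlier sets $U_j$, with
$$G_{y_n}=E,\qquad \sup_g d_{n-1}(gp,gy_n)\le\frac1{2n}.$$
Choose a compact neighbourhood $U_n$ of $y_n$ that misses $p$ and the earlier $U_j$, and lies within $d_0$-distance $1/n$ of $p$. Choose $\delta>0$ so that $|t-t'|\le\delta$ implies $\|\gamma_n(t)-\gamma_n(t')\|\le1/n$.

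Apply Lemma 5.2 with the metric $d_{n-1}$ and $\varepsilon=1/n$, and put $f_n=\gamma_n\circ u$. Then $f_n(Z)$ is within Hausdorff distance $2/n$ of $C$. For all $z\in Z$,
$$\min\{\|f_n(z)-f_n(g^{-1}p)\|,\ d_{n-1}(gz,gp)\}\le1/n\qquad(g\in G),\tag{6.1}$$
$$\min\{\|f_n(z)-f_n(g^{-1}p)\|,\ \|f_n(gz)-f_n(gp)\|\}\le1/n\qquad(g\notin E).\tag{6.2}$$

Set
$$\sigma_n(g)=\sup_z\min\{d_n(z,g^{-1}p),\ d_n(gz,gp)\}.$$
For fixed $n$, the convergence property and (3.1) give $\sigma_n(g)\to0$ as $g$ leaves finite subsets of $G$.

Using (6.2), and (6.1) for both $(g,z)$ and $(g^{-1},gz)$, we get $\sigma_n(g)\le\max\{\sigma_{n-1}(g),1/n\}$ for $g\notin E$. So for every $N\ge1$ and $g\notin E$,
$$\sup_n\sigma_n(g)\le\max\{\sigma_N(g),1/N\}.$$
As $E$ is finite, $\sup_n\sigma_n(g)\to0$ as $g$ leaves finite sets.

Let $f=\sum_nf_n:Z\to Q$, which is continuous away from $p$. Since the supports are disjoint, $\|f(x)-f(x')\|\le2\sup_nd_n(x,x')$. Put $F(z)=(z,f(z))$, and give $Z\times Q$ the maximum metric $\rho$ formed from $d_0$ and the norm. As the $d_n$ increase with $n$, we conclude that
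$$\sup_z\min\{\rho(F(z),F(g^{-1}p)),\ \rho(F(gz),F(gp))\}\longrightarrow0\tag{6.3}$$
as $g$ leaves finite subsets of $G$.

### Step 2. The extension

The set $Z_0=Z\setminus Gp$ is invariant and dense. Let $G$ act on $(Z\times Q)^G$ by $(gx)_t=x_{tg}$. The map
$$j:Z_0\to(Z\times Q)^G,\qquad j(z)=(F(tz))_{t\in G},$$
is equivariant. Let $X$ be the closure of $j(Z_0)$, and let $\pi(x)$ be the $Z$-component of $x_1$. Then $\pi:X\to Z$ is a metrizable extension.

By continuity of $F$ away from $p$,
$$x_t=F(t\pi(x))\quad\text{whenever }t\pi(x)\ne p.$$
So $\pi$ is unramified over $Z_0$. Each coordinate is constant on all fibres but one, so $\pi$ is null. A nonempty closed invariant subset of $X$ maps onto $Z$, and hence contains $j(Z_0)$. So $X$ is minimal.

### Step 3. The convergence property

Let $(g_i)$ collapse on $Z$ with repeller $b$ and attractor $a$. Fix $w\in Z_0\setminus\{a,b\}$, and pass to a subsequence with
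$$j(g_iw)\to\alpha,\qquad j(g_i^{-1}w)\to\beta.$$
We claim that $(g_i)$ collapses on $X$ with repeller $\beta$ and attractor $\alpha$.

If not, density of $j(Z_0)$ gives, along a subsequence, points $z_i\in Z_0$ with $j(z_i)\to x\ne\beta$ and $j(g_iz_i)\to x'\ne\alpha$. Choose $s,t\in G$ with $x_s\ne\beta_s$ and $x'_t\ne\alpha_t$.

Put $k_i=tg_is^{-1}$. We may assume $F(k_i^{-1}p)\to B$ and $F(k_ip)\to A$. By (3.1), the $Z$-components of $B$ and $A$ are $sb$ and $ta$. Applying (6.3) to $k_i$ at the points $sv_i$ shows:

> if $F(sv_i)$ and $F(tg_iv_i)$ both converge, then the first limit is $B$ or the second is $A$.

Take $v_i=w$. Since $sw\ne sb$, we get $A=\alpha_t$. Take $v_i=g_i^{-1}w$. Since $tw\ne ta$, we get $B=\beta_s$. Finally take $v_i=z_i$. We get $x_s=\beta_s$ or $x'_t=\alpha_t$, a contradiction.

### Step 4. The fibre over $p$

By Step 2, $\pi^{-1}(p)$ is homeomorphic to the set of limits
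$$(c_h)_{h\in H}=\lim_i\,(f(hz_i))_{h\in H},\qquad z_i\in Z_0,\quad z_i\to p.$$
Each $c_h$ lies in $C$, because $f_n(Z)\to C$ and each $U_n$ is a compact set missing $p$. By $E$-invariance, $c_h$ depends only on $Eh$.

Suppose $c_h\ne0$ and $c_{h'}\ne0$, with $g=h'h^{-1}\notin E$. Put $v_i=hz_i$. For large $i$ we have $v_i\in U_{n_i}$ and $gv_i\in U_{m_i}$, where $n_i,m_i\to\infty$. Note that $gp=p$ and that every $f_n$ vanishes at $p$. Use (6.2) if $n_i=m_i$, and (6.1) for $g$ or $g^{-1}$ otherwise. This gives
$$\min\{\|f(v_i)\|,\|f(gv_i)\|\}\le\frac1{\max\{n_i,m_i\}}\to0,$$
a contradiction. So at most one coset has a nonzero coordinate.

Conversely, every $c\in C\setminus\{0\}$ occurs as $c_1$. Indeed, $f_n(Z)\to C$, $U_n\to p$, and $Z_0$ is dense. Translating by $H$ places $c$ at any chosen coset. The zero family also occurs, because the fibre is closed and $0$ is not isolated in $C$.

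The fibre is therefore the space stated in Theorem C. In particular, $\pi$ is ramified exactly over $Gp$. ∎

## 7. Consequences and sharpness

*Proof of Corollary D.* The hypothesis makes $E(p)$ finite for every non-expansive $p$. Part 2 then follows directly from Theorem C. Part 1 follows from Theorems B and C, since a convergence extension is a parabolic blowup exactly when it is unramified outside $P$.

For part 3, [MOY, Corollary 1.5] shows that every geometrically finite action as in Theorem C has an infinite metrizable minimal quotient that is not geometrically finite. So we may assume $Z$ has a non-expansive point. Apply Theorem C with $C$ the Hilbert cube.

For part 4, use the maps $f_n$ of §6. Choose $\eta>0$ and $n_0$ with $\sup\|f_n\|\geq\eta$ for all $n\ge n_0$. For each infinite set $I$ of integers $n\ge n_0$, the construction works unchanged with $f_I=\sum_{n\in I}f_n$, and gives an extension $X_I$ as in (b).

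Suppose a metrizable minimal convergence space $Y$ maps equivariantly onto every $X_I$. All the composites $Y\to Z$ equal one map $\phi$, because every point of $Y$ is an attractor and attractors map to attractors. So each $f_I\circ\phi$ extends from $\phi^{-1}(Z_0)$ to a continuous map $Y\to Q$. These uncountably many maps are pairwise at uniform distance at least $\eta$. This contradicts the separability of the space of continuous maps $Y\to Q$. ∎

**Example.** The obstruction $E(p)$ does occur. Put $E_n=(\mathbb Z/2)^n$, with the standard inclusions $E_n\subset E_{n+1}$. Consider the ray of groups whose $n$th vertex group is $A_n=E_n\times\mathbb Z/3$, for $n\ge0$, and whose edge from $n$ to $n+1$ has group $E_n$.

Its fundamental group $G$ acts properly on the locally finite Bass–Serre tree $T$, hence as a convergence group on $Z=\partial T$. Call the image of a vertex in the ray its *type*. A vertex of positive type has six neighbours of lower type, so every half-tree contains a vertex of type $0$. The limit set is thus all of $Z$, and the action is minimal.

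For the visual metric with parameter $2$ based at a vertex of type $0$, we have $\Delta(x,x')=2^{-m}$, where $m$ is the least type on the geodesic $(x,x')$.

If a ray to $p$ meets some type infinitely often, then $p$ is conical. Otherwise, for each large $n$, an element of order three fixing the last vertex of type $n$ on the ray moves $p$ by $\Delta$-distance $2^{-n}$. So $p$ is non-expansive.

In the latter case, all geodesics $(p,x)$ with $\Delta(p,x)\le2^{-n}$ lie in one component of the forest spanned by vertices of type at least $n$. A conjugate of $E_n$ fixes this component pointwise, because $E_n$ lies in every $A_m$ with $m\ge n$ and is central in the group they generate. Hence $E(p)$ is infinite.

By Theorem C, this action has no proper minimal convergence extension, although it is not geometrically finite. So parts 1 and 2 of Corollary D fail without the hypothesis on $G$.

## References

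- [B] B. H. Bowditch, *Convergence groups and configuration spaces*, in Geometric Group Theory Down Under, de Gruyter, 1999.
- [Be] J. Behrstock, *Asymptotic geometry of the mapping class group and Teichmüller space*, Geom. Topol. 10 (2006).
- [BR] O. Baker and T. Riley, *Cannon–Thurston maps do not always exist*, Forum Math. Sigma 1 (2013).
- [G1] V. Gerasimov, *Expansive convergence groups are relatively hyperbolic*, Geom. Funct. Anal. 19 (2009).
- [G2] V. Gerasimov, *Floyd maps for relatively hyperbolic groups*, Geom. Funct. Anal. 22 (2012).
- [MO] Y. Matsuda and S. Oguni, *On Cannon–Thurston maps for relatively hyperbolic groups*, arXiv:1206.5868.
- [MOY] Y. Matsuda, S. Oguni and S. Yamagata, *Blowing up and down compacta with geometrically finite convergence actions of a group*, arXiv:1201.6104.
- [S1] L. H. R. de Souza, *A generalization of convergence actions*, arXiv:1903.11746.
- [S2] L. H. R. de Souza, *Equivariant blowups of bounded parabolic points*, arXiv:2008.05822.
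- [T1] P. Tukia, *Convergence groups and Gromov's metric hyperbolic spaces*, New Zealand J. Math. 23 (1994).
- [T2] P. Tukia, *Conical limit points and uniform convergence groups*, J. Reine Angew. Math. 501 (1998).
- [Y] C. Yang, *Topological characterizations of geometrically infinite convergence group actions and orbit uniform metrics*, arXiv:2608.05311.
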